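\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\title[Parametrizations of every large degree]{Stably rational varieties have unirational parametrizations of every large degree}
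\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E08, 14M20, 14C15}
\keywords{unirational parametrization, stably rational variety, retract rational variety, Chow group}

\begin{document}

\begin{abstract}
We show that a stably rational, or even retract rational, variety of dimension $n\geq 1$ over an infinite perfect field is dominated by $\PP^n$ with every sufficiently large degree. In particular, stable rationality implies the existence of unirational parametrizations of coprime degrees. We also show that the latter property is a stable birational invariant.
\end{abstract}
\maketitle

\section{Introduction}
We work over an infinite perfect field $k$. A variety is an integral separated scheme of finite type over $k$, and $k(X)$ stands for the field of rational functions on a variety $X$. The group of $m$-dimensional cycles on $X$ modulo rational equivalence is written $\CH_m(X)$.

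\begin{defi}
Let $X$ be a variety of dimension $n$. A \emph{(unirational) parametrization of degree $d$} of $X$ is a dominant rational map $\PP^n\dashrightarrow X$ with $[k(\PP^n):k(X)]=d$. If $X$ is unirational, $u(X)$ denotes the greatest common divisor of the degrees of all its parametrizations.
\end{defi}

Two weakenings of rationality are known to force a smooth projective variety to have an integral decomposition of the diagonal. One is \emph{stable rationality}, meaning that $X\times\PP^r$ is rational for some $r$. The other is the existence of parametrizations of coprime degrees. Neither implies rationality. For the first this is a theorem of Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS}. For the second it is a theorem of Yang, Yu and Zhu \cite{YYZ}, who found smooth cubic threefolds with parametrizations of degrees $2$ and $3$.

The problem of comparing the two properties is raised in \cite[p.~1620]{Voisin} and \cite[Section 1]{YYZ}. Fiammengo and L\"uders recently settled one direction, by constructing a complex sevenfold which has parametrizations of coprime degrees and is not stably rational \cite[Theorem 1.6]{FL}; they also report an independent example of Ottem. This leaves the other direction.

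\begin{que}\label{que}
Does every stably rational variety have parametrizations of coprime degrees?
\end{que}

Restricting a birational map $\PP^{n+r}\dashrightarrow X\times\PP^r$ to a general $n$-plane gives a parametrization of $X$, but no control of its degree. Parametrizations of coprime degrees have instead been obtained from the geometry of particular varieties, such as special cubic fourfolds \cite[Section 7]{HT} and the examples above. The general results on $u(X)$ in \cite{CL,Schreieder} go the opposite way, and produce divisors of it.

We answer the question for a larger class of varieties.

\begin{defi}
Let $U\subset\A^N$ be open and let $f:U\to X$ be a dominant morphism to a variety. The \emph{index} $\ind(f)$ is the greatest common divisor of the degrees over $k(X)$ of the closed points of the generic fibre of $f$.

The variety $X$ is \emph{retract rational} \cite{Saltman} if there is such an $f$ with a rational section. For a prime $p$, it is \emph{$p$-retract rational} \cite{Merkurjev} if there is such an $f$ with $p\nmid\ind(f)$.
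\end{defi}

Since $k$ is infinite, stably rational varieties are retract rational. Question \ref{que} therefore has a positive answer, in the following strong form.

\begin{thm}\label{thm_retract}
A retract rational variety of positive dimension has a parametrization of every sufficiently large degree.
\end{thm}

This is the case $\ind(f)=1$ of our main theorem.

\begin{thm}\label{thm_main}
Let $X$ be a variety of dimension $n\geq1$, let $U\subset\A^N$ be open, and let $f:U\to X$ be a dominant morphism. For every sufficiently large multiple $d$ of $\ind(f)$ there is a rational map $y:\PP^n\dashrightarrow U$ such that $f\circ y$ is a parametrization of degree $d$.
\end{thm}

The degree of a parametrization of the form $f\circ y$ is always a multiple of $\ind(f)$. So the theorem determines the set of these degrees up to finitely many elements. We give no bound for the exceptions.

A variety with a parametrization of degree prime to $p$ is evidently $p$-retract rational, as noted in \cite[Lemma 2.17]{FL}. Theorem \ref{thm_main} supplies the converse.

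\begin{cor}
A variety is $p$-retract rational if and only if it has a parametrization of degree prime to $p$.
\end{cor}

\begin{cor}
Let $X$ and $X'$ be stably birational varieties of positive dimension. If $X$ has a parametrization of degree $d$, then $X'$ has one of degree $md$ for every sufficiently large $m$. Hence both $u(X)$ and the existence of two parametrizations of coprime degrees are stable birational invariants.
\begin{proof}
For some $r$ the variety $X'\times\A^r$ has a parametrization of degree $d$. It restricts to a finite flat morphism $U\to O$ of degree $d$, where $U$ is open in an affine space and $O$ is a dense open subset of $X'\times\A^r$. For general $c\in k^r$, the set $O$ contains the generic point of $X'\times\{c\}$. The fibre over this point is a finite subscheme of degree $d$ of the generic fibre of $U\to X'$. So the index of $U\to X'$ divides $d$, and Theorem \ref{thm_main} applies. For the last assertion, take for $m$ distinct large primes.
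\end{proof}
\end{cor}

The main step of the proof concerns cycles of all dimensions, and it also gives the following result. Let $R_m(X)\subset\CH_m(X)$ be the subgroup generated by the classes $g_*[Y]$, where $Y$ is a projective rational variety of dimension $m$ and $g:Y\to X$ is a morphism.

\begin{thm}\label{thm_chow}
Let $X$ be a smooth projective unirational variety. Then $u(X)$ annihilates $\CH_m(X)/R_m(X)$ for every $m$. In particular, if $X$ is retract rational, then $\CH_m(X)=R_m(X)$ for every $m$.
\end{thm}

For $m=1$ and $k$ algebraically closed, Tian and Zong proved the equality $\CH_1(X)=R_1(X)$ for all smooth projective separably rationally connected varieties \cite{TZ}. For $m=\dim X$ the quotient is $\Z/u(X)$, so $u(X)$ is the least integer that works for all $m$.

For varieties of positive dimension we arrive at the following picture.
\begin{center}
\begin{tikzcd}[column sep=small]
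\text{stably rational}\arrow[d,Rightarrow] & \\
\text{retract rational}\arrow[r,Rightarrow]\arrow[dd,Rightarrow] & \text{parametrizations of all large degrees}\arrow[d,Rightarrow]\\
 & \text{two parametrizations of coprime degrees}\arrow[d,Rightarrow]\\
p\text{-retract rational for all }p\arrow[r,Leftrightarrow] & \text{unirational with }u(X)=1
\end{tikzcd}
\end{center}
Theorem \ref{thm_retract} applies to the irrational threefolds of \cite{BCSS}. It also applies to the retract rational complex sixfold of Gong, Liang and Xu \cite{GLX}, which is not stably rational. So even parametrizations of all large degrees do not imply stable rationality.

\section{Preliminaries}
A \emph{function field of dimension $m$} is a finitely generated extension of $k$ of transcendence degree $m$. We put $K_m=k(t_1,\dots,t_m)$. Valuations are discrete and trivial on $k$. The ring and the residue field of a valuation $w$ are denoted by $\OO_w$ and $\kappa(w)$.

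Let $W$ be a projective variety, let $F$ be a function field of dimension $m$, and let $x\in W(F)$. We define an $m$-cycle on $W$ by
\begin{equation*}
[x]:=x_*[Y],
\end{equation*}
where $Y$ is any projective model of $F$ on which $x$ is a morphism. If $\xi\in W$ is the image of $x$, then $[x]=[F:\kappa(\xi)]\cdot\overline{\{\xi\}}$ when $F/\kappa(\xi)$ is finite, and $[x]=0$ otherwise. If $m=\dim W$, we define $\deg x\geq0$ by $[x]=(\deg x)[W]$. For a valuation $w$ of $F$, the specialization of $x$ is denoted by $x_w\in W(\kappa(w))$.

\begin{defi}
Let $W^0\subset W$ be a nonempty open subset. A point $x\in W(F)$ is \emph{$W^0$-liftable} if $x=f(y)$ for an open set $U\subset\A^N$, a point $y\in U(F)$ and a morphism $f:U\to W$ whose image meets $W^0$. We denote by $R_m(W,W^0)$ the subgroup of $\CH_m(W)$ generated by the classes $[z]$ with $z\in W^0(K_m)$.
\end{defi}

Note that $x$ itself need not lie in $W^0$. Local data on an arbitrary variety can be moved to a rational one, as follows.

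\begin{obs}\label{obs_cohen}
Let $\OO$ be a discrete valuation ring containing $k$, whose residue field $L$ is a function field of dimension $m$. Then there are a closed point $P\in\A^1_{K_m}$ and an isomorphism of $k$-algebras between the completions of $\OO$ and of the local ring at $P$.
\begin{proof}
As $k$ is perfect, $L$ is a finite separable extension of a copy of $K_m$. Hence it is the residue field of a closed point $P\in\A^1_{K_m}$. Since $L$ is separable over $k$, Cohen's structure theorem identifies both completions with $L[[u]]$ as $k$-algebras.
\end{proof}
\end{obs}

The next lemma is a version, for one valuation, of an argument of Banecki \cite[Lemma 2.4 and Proposition 3.1]{Banecki}. As there, a map is approximated by one defined on an affine space, to an order exceeding that of the denominators.

\begin{lem}\label{lem_special}
Let $x\in W(F)$ be $W^0$-liftable, and let $w$ be a valuation of $F$ such that $\kappa(w)$ is a function field. Then $x_w$ is $W^0$-liftable.
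\begin{proof}
Write $x=f(y)$ as in the definition. Embed $W$ in $\PP^r$ and write $f=(f_0:\dots:f_r)$ with polynomials having no common zero on $U$. Let $m$ be the dimension of $\kappa(w)$. Observation \ref{obs_cohen} identifies the completion of $F$ with the completion of $K_m(s)$ at a closed point $P\in\A^1_{K_m}$.

The points of $K_m(s)^N$ in any $w$-adic neighbourhood of $y$ are Zariski dense. So we can choose such a point $y'$ in $f^{-1}(W^0)$ with
\begin{equation*}
w\big(f_i(y')-f_i(y)\big)>\min_j w(f_j(y))\quad\text{for all }i.
\end{equation*}
Then $f(y')$ and $f(y)$ have the same specialization. Regard $f(y')$ as a rational map $\A^{m+1}\dashrightarrow W$. Its image meets $W^0$, it is regular at the codimension one point $P$, and its value there is $x_w$.
\end{proof}
\end{lem}

When a family of curves degenerates, new components appear over its base points. We need to know that they depend only on a finite jet of the family.

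Let $(A,\mm)$ be a two-dimensional regular local $k$-algebra whose residue field is a function field of dimension $m-1$. Let $0\neq\tau\in\mm$, and let $\mathbf a=(a_0,\dots,a_r)$ generate an ideal $I\subset A$ containing a power of $\mm$. The tuple $\mathbf a$ defines a morphism to $\PP^r$ from the blow-up $Z$ of $\Spec A$ along $I$. We obtain an $m$-cycle on $\PP^r$,
\begin{equation*}
b(A,\tau,\mathbf a):=\sum_E\length(\OO_{Z,E}/\tau)\,[\mathbf a|_E],
\end{equation*}
where $E$ runs over the generic points of the one-dimensional components of the closed fibre of $Z$.

\begin{lem}\label{lem_jet}
The cycle $b(A,\tau,\mathbf a)$ does not change if $A$ is replaced by its completion, or if the $a_i$ are modified by elements of $\mm I$.
\begin{proof}
Blowing up commutes with the flat base change $A\to\widehat A$, and this base change does not alter the closed fibre. The induced homomorphisms of local rings at the points $E$ are flat, and the maximal ideal of the source generates that of the target. So the lengths are preserved.

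If $a_i'-a_i\in\mm I$ for all $i$, then the $a'_i$ generate $I$ by Nakayama's lemma. Thus $Z$ is unchanged. The sections $a_i$ and $a_i'$ of the line bundle $I\OO_Z$ agree on the closed fibre, so the two morphisms to $\PP^r$ agree there.
\end{proof}
\end{lem}

Next we describe how the degree varies in a family with one parameter. Here we allow the ground field $k'$ to be $k$ or a purely transcendental extension of $k$, and dimensions and degrees are taken over $k'$.

Let $X$ be a projective $k'$-variety and $K$ a function field over $k'$, both of dimension $n\geq1$. Let $a$ be a variable, and let $g\in X(K(a))$ be dominant. It defines a morphism $\PP^1_K\to X$, and hence a point $g(\sigma)\in X(K)$ for every $\sigma\in K$.

The extension $K(a)/k'(X)$ is a function field in one variable. Let $\VV$ be the set of its places, viewed as valuations of $K(a)$ with value group $\Z$, and put $\deg v=[\kappa(v):k'(X)]$. The product formula reads
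\begin{equation}\label{eq_product}
\sum_{v\in\VV}\deg v\cdot v(h)=0\quad\text{for }h\in K(a)^*.
\end{equation}
Let $\VV'\subset\VV$ consist of the places that are nontrivial on $K$.

\begin{lem}\label{lem_height}
Let $\sigma\in K^*$. For all but finitely many $\lambda\in k^*$ we have
\begin{equation*}
\deg g(\lambda\sigma)=\deg g(0)+\sum_{v\in\VV'}\deg v\cdot\max\big(0,v(a)-v(\sigma)\big).
\end{equation*}
\begin{proof}
Let $Y$ be a normal projective model of $K$, and let $Z$ be the normalized graph of $g:Y\times\PP^1\dashrightarrow X$. The elements of $\VV$ are the closed points of the generic fibre of $Z\to X$, so they are prime divisors on $Z$. Only finitely many are exceptional over $Y\times\PP^1$. Thus all but finitely many $v\in\VV'$ have the form $\ord_{D\times\PP^1}$, for a prime divisor $D\subset Y$. For these the equality
\begin{equation*}
v(1-\lambda\sigma/a)=\min\big(0,v(\sigma)-v(a)\big)
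\end{equation*}
holds for every $\lambda\in k^*$. For each of the remaining $v\in\VV'$ it fails for at most one $\lambda$.

Now apply \eqref{eq_product} to $h=1-\lambda\sigma/a$. On $\PP^1_K$ this function has a simple zero at $\lambda\sigma$ and a simple pole at $0$. The valuation at a point $\rho\in K$ belongs to $\VV$ exactly when $\deg g(\rho)>0$, and its degree is then $\deg g(\rho)$. So $\VV\setminus\VV'$ contributes $\deg g(\lambda\sigma)-\deg g(0)$, and the formula follows.
\end{proof}
\end{lem}

\begin{lem}\label{lem_progression}
Let $w$ be a valuation of $K$ whose residue field is a function field of dimension $n-1$. Suppose that $g$ extends to a morphism $\PP^1_{\OO_w}\to X$, and that its value at the generic point of the special fibre has degree $\delta>0$. Then for every sufficiently large $m$ there are infinitely many $\sigma\in K$ with $\deg g(\sigma)=\deg g(0)+m\delta$.
\begin{proof}
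The restriction to $K$ of any $v\in\VV'$ has residue field of transcendence degree $n-1$, so it is a multiple of the valuation of a prime divisor on some model. We saw above that any given normal model serves for all but finitely many $v$. Hence there is a normal projective model $Y$ of $K$ such that every $v\in\VV'$ lies over a prime divisor $D\subset Y$, say $v|_K=e_v\ord_D$. Put
\begin{equation*}
\mu(D):=\sum_{v\in\VV'\text{ over }D}e_v\deg v\geq0,
\end{equation*}
and extend $\mu$ linearly to Weil divisors. By \eqref{eq_product} it vanishes on principal divisors.

A place $v\in\VV'$ over $w$ cannot be centred at a closed point of the special fibre of $\PP^1_{\OO_w}$, because the residue field of such a point has dimension $n-1$ and cannot contain $k'(X)$. So the only such place is the generic point of the special fibre. Thus $w$ corresponds to a prime divisor $D_0\subset Y$ with $\mu(D_0)=\delta$. Let $H$ be an ample divisor on $Y$. For large $j$ the divisor $jH-D_0$ is linearly equivalent to an effective one, so $\mu(H)>0$.

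Only finitely many $v\in\VV'$ satisfy $v(a)\neq0$. Let $S$ be the sum of the prime divisors under them, and let $e>0$ be an integer larger than all these values $v(a)$. Consider
\begin{equation*}
D=j\delta H+iD_0,\qquad 0\leq i<\mu(H).
\end{equation*}
For all sufficiently large $j$, the coherent sheaves $\OO_Y(D)$ and $\OO_Y(D-eS)$ are globally generated for each such $i$. Choose an effective divisor $D'\sim D$ having no common component with $S$. Then choose an effective divisor $D''\sim D-eS$ having no common component with $D'$. Let $\sigma\in K^*$ have divisor $D''+eS-D'$.

In the formula of Lemma \ref{lem_height} the places over $S$ contribute zero, and the others contribute $\mu(D')=\mu(D)$. So for all but finitely many $\lambda\in k^*$,
\begin{equation*}
\deg g(\lambda\sigma)=\deg g(0)+\big(j\mu(H)+i\big)\delta.
\end{equation*}
Every sufficiently large integer has the form $j\mu(H)+i$ with $i$ and $j$ as above.
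\end{proof}
\end{lem}

Finally, returning to the ground field $k$, we express degrees as intersection numbers.

\begin{obs}\label{obs_intersection}
Let $P$ be a product of projective spaces, let $O\subset P$ be open, and let $G:O\to X$ be a dominant morphism to a projective variety of dimension $n$. Let $\Phi^0\subset O_{k(X)}$ be the generic fibre of $G$, and let $\Phi$ be its closure in $P_{k(X)}$. Let $S\subset P$ be a rational subvariety of dimension $n$ which meets $O$, and suppose that $S_{k(X)}$ is disjoint from $\Phi\setminus\Phi^0$. Then $\deg(G|_S)=(\Phi\cdot S_{k(X)})$.
\begin{proof}
The scheme $\Phi\cap S_{k(X)}$ is the generic fibre of $S\cap O\to X$. It is either empty or the reduced point $\Spec k(S)$. In the latter case the intersection multiplicity is one, since it lies between one and the length of the intersection \cite[Proposition 8.2]{Fulton}.
\end{proof}
\end{obs}

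\section{Proof of the main theorem}
We first show that the degrees in Theorem \ref{thm_main} generate the group $\ind(f)\Z$. This is a consequence of the following statement about cycles.

\begin{prop}\label{prop_cycles}
Let $W$ be a projective variety, $W^0\subset W$ a nonempty open subset, and $F$ a function field of dimension $m$. If $x\in W(F)$ is $W^0$-liftable, then the class of $[x]$ lies in $R_m(W,W^0)$.
\begin{proof}
We argue by induction on $m$, for all pairs $(W,W^0)$ at once. Put $R=R_m(W,W^0)$, and write $x=f(y)$ with $f:U\to W$ as in the definition of a liftable point.

If $m=0$, then $F=k(\theta)$ is finite over $k$. Take $c\in k$ different from $\theta$. By interpolation there is $\gamma\in k[s]^N$ with $\gamma(\theta)=y$ and $\gamma(c)\in f^{-1}(W^0)$. The map $f\circ\gamma$ extends to a morphism $\PP^1\to W$. Hence $[x]$ is rationally equivalent to $[F:k]\cdot[f(\gamma(c))]$, which lies in $R$. From now on let $m\geq1$.

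\smallskip
\emph{Step 1: reduction to the case $F=L(s)$.}
Choose $c\in U(k)$, let $\tau$ be a variable, and consider the $W^0$-liftable point
\begin{equation*}
g=f\big(c+\tau(y-c)\big)\in W(F(\tau)).
\end{equation*}
Take a normal projective model of $F(\tau)$ on which $g$ is a morphism, and which dominates the product of $\PP^1$ with a projective model of $F$. Push forward to $W$ the divisor of $(\tau-1)/\tau$ on this model. The components on which the valuation is trivial on $F$ are $\tau=1$ and $\tau=0$. The first contributes $[x]$. The second is contracted to the point $f(c)$ and contributes zero.

Therefore $[x]$ is rationally equivalent to an integral combination of cycles $[g_v]$, where each $v$ is nontrivial on $F$ and $\kappa(v)$ is a function field of dimension $m$. The residue field of $v|_F$ has transcendence degree at most $m-1$, so $\kappa(v)$ is transcendental over it. In this situation the ruled residue theorem \cite{Ohm} states that $\kappa(v)=L(s)$, with $L$ finite over $\kappa(v|_F)$ and $s$ transcendental. Each $g_v$ is $W^0$-liftable by Lemma \ref{lem_special}.

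We may thus assume that $F=L(s)$, where $L$ is a function field of dimension $m-1$. We again write $x=f(y)$.

\smallskip
\emph{Step 2: limits of curves without base points.}
Embed $W$ in $\PP^r$, and write $f=(f_0:\dots:f_r)$ with forms of equal degree in $N+1$ variables and without a common factor. Their common zero set $B\subset\A^{N+1}$ has codimension at least two.

Let $V_d$ be the affine space of $(N+1)$-tuples of binary forms of degree $d$. Let $V_d^\circ\subset V_d$ be the open cone of tuples $\gamma$ for which the forms $f_i(\gamma)$ have no common zero on $\PP^1$. It is nonempty, because the condition $\gamma(s)\in B$ has codimension at least two for each $s\in\PP^1$.

Let $L'$ be any function field of dimension $m-1$. Call a pair $\gamma,\gamma'\in V_d(L')$ \emph{admissible} if the $f_i(\gamma)$ are not all zero and $\gamma+\tau\gamma'\in V_d^\circ(L'(\tau))$. Put $\OO=L'[\tau]_{(\tau)}$. For an admissible pair, the common zeros of the $f_i(\gamma+\tau\gamma')$ on $\PP^1_{\OO}$ are finitely many closed points $P$ of the special fibre. Trivializing $\OO_{\PP^1}(1)$ near such a point, we set
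\begin{equation*}
b_P(\gamma,\gamma'):=b\big(\OO_{\PP^1_\OO,P},\ \tau,\ (f_i(\gamma+\tau\gamma'))_i\big).
\end{equation*}
This is an $m$-cycle on $W$, independent of the trivialization. We claim that every admissible pair satisfies
\begin{equation}\label{eq_limit}
[f(\gamma)]+\sum_Pb_P(\gamma,\gamma')\in R,
\end{equation}
where $f(\gamma)$ is regarded as a point of $W(L'(s))$.

Sending a tuple to the graph of the corresponding morphism $\PP^1\to W$ maps $V_d^\circ$ to a Hilbert scheme of $\PP^1\times W$. Let $H$ be a projective variety containing $V_d^\circ$ as a dense open subset, to which this morphism extends. Let $p:\CC\to H$ be the resulting flat family of curves, and let $q:\CC\to W$ be the projection. We obtain a homomorphism
\begin{equation*}
\alpha=q_*p^*:\CH_{m-1}(H)\to\CH_m(W).
\end{equation*}
Flat pull-back is compatible with proper push-forward \cite[Proposition 1.7]{Fulton}. Hence for $z\in H(L')$ we have
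\begin{equation}\label{eq_fibre}
\alpha[z]=\sum_E\length(\OO_{\CC_z,E})\,[q|_E],
\end{equation}
where $E$ runs over the generic points of the $L'$-curve $\CC_z$.

Let $H^0\subset V_d^\circ$ be the nonempty open set of tuples whose morphism $\PP^1\to W$ sends $0$ into $W^0$. For $z\in H^0(K_{m-1})$ the curve $\CC_z$ is $\PP^1_{K_{m-1}}$, and its generic point maps into $W^0$. So \eqref{eq_fibre} shows that
\begin{equation*}
\alpha\big(R_{m-1}(H,H^0)\big)\subset R.
\end{equation*}

Now let $(\gamma,\gamma')$ be admissible. Since $V_d^\circ$ is open in an affine space, the point $\gamma+\tau\gamma'\in H(L'(\tau))$ is $H^0$-liftable. By Lemma \ref{lem_special}, so is its specialization $z\in H(L')$ at $\tau=0$. The induction hypothesis gives $[z]\in R_{m-1}(H,H^0)$, and therefore $\alpha[z]\in R$.

By flatness, the pull-back of $\CC$ to $\Spec\OO$ is the closure of the graph of $f(\gamma+\tau\gamma')$. This closure is the blow-up of $\PP^1_\OO$ along the ideal of the $f_i(\gamma+\tau\gamma')$. Its special fibre $\CC_z$ consists of the strict transform of $\PP^1_{L'}$, with multiplicity one, and of the curves over the points $P$. Thus the right-hand side of \eqref{eq_fibre} is the cycle in \eqref{eq_limit}, which proves the claim.

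\smallskip
\emph{Step 3: treating one base point at a time.}
Clearing denominators in $(1,y)$ gives a tuple $\gamma\in V_d(L)$, for some $d$, with $f(\gamma)=x$. Choose $\gamma'\in V_d^\circ(k)$. The pair $(\gamma,\gamma')$ is admissible, since $\tau^{-1}\gamma+\gamma'$ specializes to $\gamma'$ at $\tau=\infty$. By \eqref{eq_limit} it suffices to prove that each $b_P(\gamma,\gamma')$ lies in $R$. We do this by reproducing it on a curve over $K=K_{m-1}$ which has no other base point.

Fix $P$, viewed as a closed point of $\PP^1_L$. Let $(A,\mm)$ be the local ring of $\PP^1_{L[\tau]_{(\tau)}}$ at $P$, and let $I\subset A$ be generated by the $f_i(\gamma+\tau\gamma')$. Choose $M$ with $\mm^M\subset\mm I$. Observation \ref{obs_cohen} gives a closed point $Q\in\A^1_K$ and a $k$-isomorphism
\begin{equation*}
\iota:\widehat\OO_{\PP^1_L,P}\to\widehat\OO_{\PP^1_K,Q}.
\end{equation*}
Let $d'\geq M\deg Q$. Using the chosen trivialization at $P$ and the standard one on $\A^1_K$, consider tuples $\beta,\beta'\in V_{d'}(K)$ such that
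\begin{equation}\label{eq_jets}
\beta\equiv\iota(\gamma),\qquad\beta'\equiv\iota(\gamma')\pmod{\mm_Q^M}.
\end{equation}
Fix any such $\beta'$. The possible $\beta$ form an affine space $\mathcal A$ over $K$. For each geometric point $s$ of $\PP^1_K\setminus\{Q\}$, evaluation at $s$ is a surjective affine map from $\mathcal A$ to $\A^{N+1}$. Hence the pairs $(\beta,s)$ with $s\notin Q$ and $\beta(s)\in B$ form a set of dimension at most $\dim\mathcal A-1$. As $K$ is infinite, we can choose $\beta\in\mathcal A(K)$ so that the $f_i(\beta)$ have no common zero outside $Q$. We can also require that $f(\beta)$ sends a fixed rational point other than $Q$ into $W^0$. Then
\begin{equation*}
f(\beta)\in W^0(K(s))=W^0(K_m),\qquad\text{so}\qquad[f(\beta)]\in R.
\end{equation*}

Let $A'$ be the local ring of $\PP^1_{K[\tau]_{(\tau)}}$ at $Q$. Extend $\iota$ to an isomorphism $\widehat A\to\widehat{A'}$ fixing $\tau$. By \eqref{eq_jets},
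\begin{equation}\label{eq_close}
f_i(\beta+\tau\beta')-\iota\big(f_i(\gamma+\tau\gamma')\big)\in\iota(\mm I\widehat A)\quad\text{for all }i.
\end{equation}
So the $f_i(\beta+\tau\beta')$ generate $\iota(I\widehat A)$, and $Q$ is an isolated point of their common zero set in $\PP^1_{K[\tau]_{(\tau)}}$. Every point of this closed set specializes to a point of it on the special fibre, that is, to $Q$. The set is therefore $\{Q\}$, and $(\beta,\beta')$ is admissible.

Now \eqref{eq_limit} gives $[f(\beta)]+b_Q(\beta,\beta')\in R$, and hence $b_Q(\beta,\beta')\in R$. By \eqref{eq_close} and Lemma \ref{lem_jet}, the cycles $b_Q(\beta,\beta')$ and $b_P(\gamma,\gamma')$ are equal. This completes the induction.
\end{proof}
\end{prop}

To pass from integral combinations of degrees to actual degrees, we show that degrees can be added modulo any integer.

\begin{prop}\label{prop_add}
Let $X$ be a projective variety of dimension $n\geq1$, let $U\subset\A^N$ be open, and let $f:U\to X$ be a morphism. For all $y_1,y_2\in U(K_n)$ and every integer $M\geq1$ there is $y\in U(K_n)$ with
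\begin{equation*}
\deg f(y)\equiv\deg f(y_1)+\deg f(y_2)\pmod M.
\end{equation*}
\begin{proof}
Put $d_i=\deg f(y_i)$. We may assume that $d_1,d_2>0$ and $M\geq2$. Let $x$ and $x'$ be two independent sets of $n$ variables, let $K=k(x,x')$, and put
\begin{equation*}
Y(a)=\frac{y_1(x)+a\,y_2(x')}{1+a}\in U(K(a)),\qquad g=f(Y(a)).
\end{equation*}
We first use Lemma \ref{lem_height} over the ground field $k'=k(x')$, for the variety $X_{k'}$. Here $\deg g(0)=d_1$, and in particular $g$ is dominant.

We claim that every $v\in\VV'$ with $v(a)\neq0$ is nontrivial on $k(x)$. Suppose that it is trivial there. Then $y_1(x)$ and $y_2(x')$ both specialize to points of $U$, and $Y(a)$ specializes to one of these two points. So $g_v$ is defined over the residue field of $v|_K$. This field has transcendence degree less than $n$ over $k'$, whereas $g_v$ maps to the generic point of $X_{k'}$. This contradiction proves the claim.

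There are finitely many such $v$. By weak approximation we can choose an $M$-th power $h_1\in k(x)^*$ with $v(h_1)\geq v(a)$ for all of them. If $\sigma$ is any element of $h_1\cdot k(x')^*$, then every term of the sum in Lemma \ref{lem_height} is divisible by $M$. Interchanging the roles of $x$ and $x'$, and replacing $a$ by $1/a$, we obtain in the same way an $M$-th power $h_2\in k(x')^*$.

For general $\lambda\in k^*$, the point $Y(\lambda h_1/h_2)$ lies in $U(K)$. It defines a morphism $\Psi:O\to U$ on a dense open subset $O\subset\PP^n\times\PP^n$. Put $G=f\circ\Psi$. The two applications of Lemma \ref{lem_height} show that the rational maps
\begin{equation*}
(G,x'),\ (G,x):\PP^n\times\PP^n\dashrightarrow X\times\PP^n
\end{equation*}
have positive degrees, congruent modulo $M$ to $d_1$ and $d_2$ respectively. Let $\Phi^0\subset\Phi$ be associated with $G$ as in Observation \ref{obs_intersection}. These degrees are the degrees of the two projections of $\Phi$, so
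\begin{equation}\label{eq_slices}
(\Phi\cdot[\PP^n\times\PP^0])\equiv d_1,\qquad(\Phi\cdot[\PP^0\times\PP^n])\equiv d_2\pmod M.
\end{equation}

If $n=1$, let $S\subset\PP^1\times\PP^1$ be the diagonal. If $n\geq2$, let $S\subset\PP^n\times\PP^n$ be the closure of the graph of the automorphism of $\A^n$ given by
\begin{equation*}
x_i'=x_i\quad(i<n),\qquad x_n'=x_n+x_1^M.
\end{equation*}
Both projections of $S$ are birational. For $0<j<n$, intersect $S$ with $j$ general hyperplanes of the first factor and $n-j$ of the second. Two of the equations express $x_n$ and $x_n'$ as affine functions of $x_1,\dots,x_{n-1}$. The others cut out a line in $\A^{n-1}$ on which $x_1$ is a coordinate. On this line the equation $x_n'-x_n=x_1^M$ has degree $M$. Therefore
\begin{equation}\label{eq_class}
[S]=[\PP^n\times\PP^0]+[\PP^0\times\PP^n]+M\sum_{0<j<n}[\PP^j\times\PP^{n-j}].
\end{equation}

The group $\mathrm{PGL}_{n+1}\times\mathrm{PGL}_{n+1}$ acts transitively on $\PP^n\times\PP^n$, and its $k$-points are Zariski dense over every extension of $k$. Since $\dim(\Phi\setminus\Phi^0)<n$, the translate $S'$ of $S$ by a general $k$-point of this group meets $O$ and is disjoint from $\Phi\setminus\Phi^0$ \cite{Kleiman}. The variety $S'$ is rational, so $\Psi|_{S'}$ gives a point $y\in U(K_n)$. Observation \ref{obs_intersection}, together with \eqref{eq_slices} and \eqref{eq_class}, yields $\deg f(y)\equiv d_1+d_2\pmod M$.
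\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Replace $X$ by a projective closure of an affine open subset, and $U$ by the preimage of that subset. This does not change the generic fibre of $f$. Put
\begin{equation*}
\Delta=\{\deg f(y):y\in U(K_n)\}.
\end{equation*}
If $\deg f(y)>0$, then $y$ lies over a closed point of the generic fibre, whose degree divides $\deg f(y)$. So $\Delta\subset\ind(f)\Z$.

Let $W$ be the closure of the graph of $f$ in $\PP^N\times X$. It contains $U$ as an open subset. A closed point of the generic fibre of $f$, with residue field $F$, is a $U$-liftable point of $W(F)$. By Proposition \ref{prop_cycles} its class lies in $R_n(W,U)$. Pushing forward to $\CH_n(X)=\Z$, we see that $[F:k(X)]$ is an integral combination of elements of $\Delta$. Hence $\Delta$ generates the group $\ind(f)\Z$.

Let $\Phi\subset\PP^N_{k(X)}$ be the closure of the generic fibre $\Phi^0$ of $f$, and let $\delta>0$ be its degree. By Proposition \ref{prop_add} the image of $\Delta$ in the finite group $\Z/\delta$ is closed under addition. It is thus a subgroup, and equals the image of $\ind(f)\Z$. It remains to prove the following statement:
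\begin{equation}\label{eq_progression}
\text{if }d\in\Delta,\text{ then }d+m\delta\in\Delta\text{ for every sufficiently large }m.
\end{equation}

Write $d=\deg f(y)$. Choose a $k$-point of $\A^n$ at which $y:\A^n\dashrightarrow U$ is regular, and let $c\in U(k)$ be its image. Let $w$ be the order of vanishing at the chosen point. This is a valuation of $K_n$ with residue field $K_{n-1}$, and $y$ specializes to $c$.

Let $B\subset\PP^N$ be the indeterminacy locus of $f:\PP^N\dashrightarrow X$. It has codimension at least two. The point $c$ lies neither in $B$ nor in $\Phi$, the latter because $f(c)$ is a closed point and $n\geq1$. Project from $c$ to $\PP^{N-1}$. A general $(n-1)$-plane defined over $k$ misses the image of $\Phi\setminus\Phi^0$, which has dimension less than $N-n$, and is not contained in the image of $B$. Let $\Lambda$ be the corresponding $n$-plane through $c$. Then $\deg(f|_\Lambda)=\delta$ by Observation \ref{obs_intersection}, and the generic line through $c$ in $\Lambda$ misses $B$.

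Write this line as $a\mapsto c+a\bar z$ with $0\neq\bar z\in K_{n-1}^N$, and lift $\bar z$ to $z\in\OO_w^N$. The line $a\mapsto y+az$ defines a morphism $\PP^1_{\OO_w}\to\PP^N$. It misses $B$, since its special fibre does. So $g=f(y+az)$ satisfies the hypotheses of Lemma \ref{lem_progression}, with $\deg g(0)=d$. As $y+\sigma z\in U(K_n)$ for all but finitely many $\sigma\in K_n$, that lemma gives \eqref{eq_progression}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_chow}]
For a scheme point $x\in X$, let $J(x)\subset\Z$ be the ideal generated by the degrees of the finite extensions of $\kappa(x)$ over which $x$ becomes $X$-liftable. For the generic point, $J(x)$ contains the degree of every parametrization, and hence contains $u(X)$.

Suppose that $x'$ is a regular point of codimension one of $\overline{\{x\}}$, and let $w$ be the corresponding valuation of $\kappa(x)$. Let $F/\kappa(x)$ be a finite extension over which $x$ is $X$-liftable. Let $w_1,\dots,w_l$ be the extensions of $w$ to $F$, with ramification indices $e_1,\dots,e_l$. By Lemma \ref{lem_special}, the point $x'$ becomes $X$-liftable over each $\kappa(w_i)$. Finiteness of normalization gives
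\begin{equation*}
[F:\kappa(x)]=\sum_ie_i\,[\kappa(w_i):\kappa(x')],
\end{equation*}
so $J(x)\subset J(x')$.

Since $X$ is smooth, a regular system of parameters at any point joins it to the generic point by a chain of such specializations. Thus $u(X)\in J(x)$ for every $x\in X$. If $\overline{\{x\}}$ has dimension $m$ and $x$ becomes $X$-liftable over a finite extension $F$, then Proposition \ref{prop_cycles} gives $[F:\kappa(x)]\cdot[x]\in R_m(X,X)=R_m(X)$. Hence $u(X)\cdot[x]\in R_m(X)$, as required. If $X$ is retract rational, then $u(X)=1$ by Theorem \ref{thm_retract}.
\end{proof}

\end{document}
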